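# A short proof of local asymptotic normality for fractional SDEs, for every $H<1/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiba proved local asymptotic normality (LAN) for the drift parameter of a dissipative equation driven by fractional Brownian motion with Hurst index $H\in(1/4,1/2)$. His proof rests on Malliavin calculus for the stationary solution. We give a short proof that uses one coupling and the ergodic theorem instead. It has the same assumptions and conclusion, and it works for every $H\in(0,1/2)$.

## 1. The theorem

Fix $H\in(0,1/2)$ and put $\kappa=1/2-H$. Let $B$ be a standard fractional Brownian motion (fBm) of index $H$, and consider
$$X_t=x_0+\int_0^t a(X_s,\theta)\,ds+\sigma B_t. \tag{1}$$
Here $x_0\in\mathbb R$, $\sigma\ne0$, and $\theta$ lies in an open set $\Theta\subset\mathbb R^m$. We make the assumptions of [1]. For each $\theta\in\Theta$ there are $\alpha,C>0$ and an integer $p\ge0$ such that, for all $x\in\mathbb R$ and $\theta'\in\Theta$:

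- **(A1)** the derivatives below exist;
- **(A2)** $-\alpha^{-1}\le\partial_xa(x,\theta)\le-\alpha$;
- **(A3)** $|\partial_\theta a(x,\theta)|\le C(1+|x|^p)$ and $|\partial_\theta a(x,\theta)-\partial_\theta a(x,\theta')|\le C(1+|x|^p)|\theta-\theta'|$;
- **(A4)** $|\partial_x\partial_\theta a(x,\theta)|\le C$.

The drift is Lipschitz, so (1) has a unique pathwise solution. Let $\mu_\theta^T$ be its law on $C[0,T]$. Define
$$\bar d_H=\Gamma(\kappa)\sqrt{\frac{2H\,\Gamma(3/2-H)\Gamma(H+1/2)}{\Gamma(2-2H)}},\qquad k(r)=\frac{r^{\kappa-1}}{\sigma\bar d_H},\qquad b=\frac{\operatorname{Beta}(\kappa,\kappa+1)}{\sigma\bar d_H},$$
and
$$Qf(t)=\int_0^t k(r)\Big(1-\frac rt\Big)^{\kappa}f(t-r)\,dr=\frac{t^{-\kappa}}{\sigma\bar d_H}\int_0^t(t-s)^{\kappa-1}s^\kappa f(s)\,ds .$$
For the canonical process $X$ on $C[0,T]$, set
$$\beta_t(\theta)=Q[a(X,\theta)](t),\qquad B^\theta_t=\sigma^{-1}\Big(X_t-x_0-\int_0^ta(X_s,\theta)\,ds\Big).$$
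Under $\mu_\theta^T$, the process $B^\theta$ is an fBm and generates the same filtration as $X$. Let $W^\theta$ be the Brownian motion associated with $B^\theta$ in (T1) below.

For fixed $\theta$, let $\bar X$ be the stationary solution, which is constructed in Lemma 1. Put
$$g=\partial_\theta a(\cdot,\theta),\qquad \nu=\mathbb E\,g(\bar X_0),\qquad Y_t=g(\bar X_t)-\nu .$$
Order the coordinates so that $\nu_i=0$ exactly for $i\le m_0$. Let $\Pi$ be the projection onto the first $m_0$ coordinates. Let $\varphi_T$ be the diagonal matrix whose first $m_0$ entries are $T^{-1/2}$ and whose other entries are $T^{-(1-H)}$.

**Theorem.** *Let $H\in(0,1/2)$ and assume (A1)–(A4).*

**(i)** *The measures $\mu_\theta^T$, $\theta\in\Theta$, are equivalent, and*
$$\frac{d\mu^T_{\theta'}}{d\mu^T_\theta}=\exp\Big(\int_0^T(\beta_t(\theta')-\beta_t(\theta))\,dW^\theta_t-\frac12\int_0^T(\beta_t(\theta')-\beta_t(\theta))^2dt\Big).$$

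**(ii)** *The integral*
$$\Sigma=\int_0^\infty\!\!\int_0^\infty k(r)k(s)\,\mathbb E[Y_rY_s^\top]\,dr\,ds$$
*converges absolutely. Define*
$$I=\Pi\Sigma\Pi+\frac{b^2}{2-2H}\,\nu\nu^\top,\qquad \Delta_T=\varphi_T\int_0^TQ[g(X)](t)\,dW^\theta_t .$$
*Under $\mu_\theta^T$, as $T\to\infty$, we have $\Delta_T\Rightarrow\mathcal N(0,I)$ and*
$$\log\frac{d\mu^T_{\theta+\varphi_Tu}}{d\mu^T_\theta}=u^\top\Delta_T-\frac12u^\top Iu+r_T(u),$$
*where $\mathbb E|r_T(u)|\to0$, uniformly for $u$ in bounded subsets of $\mathbb R^m$.*

Entry by entry, $I$ is the Fisher information matrix of [1, Theorem 2.8].

The definition of LAN in [1] also asks that $I$ be positive definite. This is not proved there, and it does not follow from (A1)–(A4). The expansion above holds whether or not $I$ is invertible, and Section 5 determines exactly when it is.

## 2. Previous results and what is new

Liu, Nualart and Tindel [10] proved LAN for $H>1/2$ and posed the case $H<1/2$ as an open problem. Chiba [1] proved (i), following Tudor and Viens [15], and proved the LAN expansion in (ii) for $H\in(1/4,1/2)$. His work on an M-estimator [2] has the same restriction on $H$. Chiba and Takabatake [3] treat all $H<1/2$ for the Gaussian case of an affine drift. For nonlinear drift, I know of no simpler proof than Chiba's, and of none covering $H\le1/4$.

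The difficulty is to prove a law of large numbers for the observed information
$$\int_0^TS_tS_t^\top dt,\qquad S_t=Q[g(X)](t).$$
The kernel $k$ is not integrable at infinity, and $S$ is not stationary even if $X$ is replaced by $\bar X$. For this reason [1] does not use the ergodic theorem and estimates variances instead.

Our main observation is that
$$S_t=b\,t^\kappa\nu+G_t+o_{L^2}(1),$$
where $G$ is a centred stationary ergodic process. So the ergodic theorem does apply. To construct $G$, covariance decay of order $t^{H-1}$ is enough, and this follows from resampling the past of the noise.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Stationary solution | Random attractors, then Malliavin differentiability and bounds on fractional derivatives | One contraction inequality |
| Covariance decay | $O(t^{H-3/2})$, by Malliavin integration by parts and Mehler's formula | $O(t^{H-1})$, by the same contraction inequality |
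| Observed information | Three cases, the Poincaré inequality, and sixfold integrals bounded by $O(T^{1-4H})$ | The ergodic theorem |
| Range of $H$ | $(1/4,1/2)$ | $(0,1/2)$ |

The new contributions are this proof, the range $H\le1/4$, and the criterion in Section 5. No result of [1–3] is used.

The individual devices have precedents. The pullback construction of $\bar X$ is that of Garrido-Atienza, Kloeden and Neuenkirch [5]. Isolating the smooth contribution of the past of an fBm is central in Hairer [6]. Resampling the noise is Wu's way of measuring dependence [17], and Varvenne [16] used it to prove concentration inequalities for (1). Replacing a convergent family of functions by its limit inside an ergodic average goes back to Maker [11].

## 3. Standard tools

We use the following classical facts.

**(T1) Girsanov's theorem for fBm** ([4], [14]; see [13, §5.1] for the normalisation). If $B$ is an fBm on $[0,T]$, then the Wiener integral
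$$W_t=\bar d_H^{-1}\int_0^t s^\kappa\Big(\int_s^t r^{-\kappa}(r-s)^{\kappa-1}dr\Big)dB_s$$
is a Brownian motion with the same completed filtration as $B$. Suppose that $f$ is continuous and adapted, and that
$$Z=\exp\Big(\int_0^TQf\,dW-\frac12\int_0^T(Qf)^2dt\Big)$$
has mean one. Then $B-\sigma^{-1}\int_0^\cdot f_s\,ds$ is an fBm under $Z\cdot\mathbb P$.

**(T2) Novikov's criterion and Fernique's theorem.** We have $\mathbb EZ=1$ if $[0,T]$ has a finite partition into intervals $J$ with $\mathbb E\exp(\frac12\int_J(Qf)^2dt)<\infty$ [7, Corollary 3.5.14]. Since $B$ is a continuous Gaussian process, $\mathbb E\exp(\epsilon\sup_{[0,T]}|B|^2)<\infty$ for some $\epsilon>0$.

**(T3) The martingale central limit theorem** [8, Chapter 1]. Let $\psi^T$ be progressively measurable and $\mathbb R^m$-valued. If $\int_0^T\psi^T_t(\psi^T_t)^\top dt$ tends in probability to a constant matrix $I$, then $\int_0^T\psi^T_t\,dW_t\Rightarrow\mathcal N(0,I)$. A singular $I$ is allowed by the Cramér–Wold device, because in a null direction the integral tends to zero in probability.

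**(T4) The Wiener shift.** Let $V$ be the canonical two-sided Brownian motion on $\Omega=\{\omega\in C(\mathbb R):\omega(0)=0\}$. The flow $\tau_t\omega=\omega(t+\cdot)-\omega(t)$ preserves the measure and is ergodic. By the ergodic theorem [9, Chapter 1],
$$\frac1T\int_0^TF\circ\tau_t\,dt\to\mathbb EF\quad\text{in }L^1,\qquad\text{for every }F\in L^1(\Omega).$$

**(T5) The Mandelbrot–Van Ness representation** [12]. For a suitable constant $c_H$, the continuous version of
$$B_t=c_H\int_{\mathbb R}\big[(t-s)_+^{-\kappa}-(-s)_+^{-\kappa}\big]\,dV_s$$
is a two-sided fBm. Here $x_+^{-\kappa}=0$ for $x\le0$. For each $t$, almost surely $B_\cdot\circ\tau_t=B_{t+\cdot}-B_t$.

We write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm and $|\cdot|$ for the Euclidean norm of a vector or matrix. The beta integral and Minkowski's inequality give $Q1(t)=bt^\kappa$ and, for $j\in\{0,1\}$,
$$\|f(s)\|_2\le s^{-j}\ \text{ for }0<s\le t\quad\Longrightarrow\quad\|Qf(t)\|_2\le Ct^{\kappa-j}. \tag{2}$$

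## 4. Proof of the theorem

### 4.1 The likelihood ratio

Work under $\mu_\theta^T$ and let $f_t=a(X_t,\theta')-a(X_t,\theta)$. Both drifts grow at most linearly. Gronwall's lemma and the bound $|Qf(t)|\le|b|t^\kappa\sup_{[0,t]}|f|$ therefore give
$$\sup_{[0,T]}|Qf|\le C_T\big(1+\sup_{[0,T]}|B^\theta|\big).$$
By (T2), applied with a fine enough partition, the variable $Z$ in (T1) has mean one.

Hence $B^\theta-\sigma^{-1}\int_0^\cdot f_s\,ds=B^{\theta'}$ is an fBm under $Z\cdot\mu_\theta^T$. The process $X$ is the unique solution of (1) with parameter $\theta'$ and noise $B^{\theta'}$, so $Z\cdot\mu_\theta^T=\mu_{\theta'}^T$. Since $Z>0$ and $Qf=\beta(\theta')-\beta(\theta)$, this proves (i).

### 4.2 The stationary solution

From now on $\theta$ is fixed, $a=a(\cdot,\theta)$, and $B$ is the fBm of (T5). Constants $C$ do not depend on time variables. By (A4), $g$ is Lipschitz.

Suppose that $x,y$ are continuous paths and that $z=x-y$ is absolutely continuous, with $\dot z=a(x)-a(y)+h$. By (A2), $\dot z_r=-\lambda_rz_r+h_r$ with $\lambda_r\in[\alpha,\alpha^{-1}]$. Variation of constants gives the contraction inequality
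$$|z_t|\le e^{-\alpha(t-s)}|z_s|+\int_s^te^{-\alpha(t-r)}|h_r|\,dr,\qquad s\le t. \tag{3}$$

**Lemma 1.** *The equation $d\bar X=a(\bar X)\,dt+\sigma\,dB$ has a unique stationary solution on $\mathbb R$. It satisfies $\bar X_\cdot\circ\tau_t=\bar X_{t+\cdot}$ almost surely for each $t$, and $\bar X_0$ is a function of $(V_s)_{s\le0}$. If $X$ solves (1), then for $t\ge0$ and $1\le q<\infty$,*
$$\|X_t\|_q+\|\bar X_t\|_q\le C_q,\qquad \|X_t-\bar X_t\|_2\le Ce^{-\alpha t}.$$

*Proof.* Let $X^s$ be the solution started from $x_0$ at time $s$, so that $X=X^0$. Put
$$U_t=\sigma\int_{t-1}^t(B_t-B_r)\,dr,\qquad h_t=a(U_t)+\sigma(B_t-B_{t-1}).$$
Both processes are stationary and have all moments. The derivative of $X^s-U$ is $a(X^s)-a(U)+h$. So (3) gives $\sup_{s\le t}\|X^s_t\|_q<\infty$.

For $s'\le s\le t$, inequality (3) with no forcing term gives
$$|X^{s'}_t-X^s_t|\le e^{-\alpha(t-s)}|X^{s'}_s-x_0| .$$
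Thus, as $s\to-\infty$, $X^s$ converges in every $L^q$, in the supremum norm on compact intervals, to a solution $\bar X$ on $\mathbb R$. Taking $s=0$ and $s'\to-\infty$ gives the bound on $X_t-\bar X_t$.

We have $X^s_r\circ\tau_t=X^{s+t}_{r+t}$, and $X^s_0$ depends only on $(V_r)_{r\le0}$. Both properties pass to the limit, so in particular $\bar X$ is stationary.

Finally, any stationary solution $\tilde X$ satisfies $|\tilde X_t-X^s_t|\le e^{-\alpha(t-s)}|\tilde X_s-x_0|$. This tends to zero in probability as $s\to-\infty$, so $\tilde X=\bar X$. ∎

### 4.3 Covariance decay

**Lemma 2.** *The even function $\rho(t)=|\mathbb E[Y_tY_0^\top]|$ satisfies $\rho(t)\le C(1+|t|)^{H-1}$.*

*Proof.* Since $\rho$ is bounded, we may assume $t\ge1$. On an enlarged space, let $V'$ equal $V$ on $[0,\infty)$ and an independent copy of $V$ on $(-\infty,0]$. Build $B',\bar X',Y'$ from $V'$ as $B,\bar X,Y$ are built from $V$.

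In $B-B'$, the integrals over positive times cancel. By Fubini's theorem for Wiener integrals, $B-B'$ is therefore absolutely continuous on compact subsets of $[1,\infty)$, with derivative
$$\eta_r=-\kappa c_H\int_{-\infty}^0(r-s)^{-\kappa-1}\,d(V-V')_s .$$
By the Itô isometry, $\|\eta_r\|_2=Cr^{-\kappa-1/2}=Cr^{H-1}$. Applying (3) to $\bar X-\bar X'$, with $h=\sigma\eta$, gives
$$\|\bar X_t-\bar X'_t\|_2\le Ce^{-\alpha(t-1)}+C\int_1^te^{-\alpha(t-r)}r^{H-1}dr\le Ct^{H-1}.$$
The last step uses $(t/r)^{1-H}\le t/r\le1+t-r$ for $1\le r\le t$.

The centred variable $Y_0$ depends only on $(V_s)_{s\le0}$, so it is independent of $Y'_t$. Since $g$ is Lipschitz,
$$\rho(t)=\big|\mathbb E[(Y_t-Y'_t)Y_0^\top]\big|\le C\|\bar X_t-\bar X'_t\|_2\le Ct^{H-1}.\qquad∎$$

For $t>0$ we have $\int_0^\infty s^{\kappa-1}(s+t)^{\kappa-1}ds=\operatorname{Beta}(\kappa,2H)\,t^{-2H}$. Therefore
$$\int_0^\infty\!\!\int_0^\infty(rs)^{\kappa-1}\rho(r-s)\,dr\,ds=2\operatorname{Beta}(\kappa,2H)\int_0^\infty t^{-2H}\rho(t)\,dt<\infty . \tag{4}$$
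Indeed, the last integrand is $O(t^{-2H})$ at zero and $O(t^{-1-H})$ at infinity. In particular, $\Sigma$ converges absolutely.

### 4.4 A trend plus a stationary process

Recall that $S_t=Q[g(X)](t)$.

**Lemma 3.** *There is a centred $G\in L^2(\Omega;\mathbb R^m)$ with $\mathbb E[GG^\top]=\Sigma$ such that, with $G_t=G\circ\tau_t$,*
$$\varepsilon_t:=S_t-bt^\kappa\nu-G_t\to0\quad\text{in }L^2\text{ as }t\to\infty .$$

*Proof.* Put
$$w_t(r)=(1-r/t)_+^\kappa,\qquad F_t=\int_0^\infty w_t(r)k(r)Y_{-r}\,dr .$$
Then
$$\mathbb E|F_t-F_{t'}|^2\le C\int_0^\infty\!\!\int_0^\infty|w_t(r)-w_{t'}(r)|\,|w_t(s)-w_{t'}(s)|\,(rs)^{\kappa-1}\rho(r-s)\,dr\,ds .$$
We have $0\le w_t\le1$ and $w_t\to1$ pointwise. By (4) and dominated convergence, the right side tends to zero as $t,t'\to\infty$. So $F_t$ converges in $L^2$ to a centred limit $G$.

By stationarity, $\mathbb E[Y_{-r}Y_{-s}^\top]=\mathbb E[Y_sY_r^\top]$. The same domination then gives $\mathbb E[GG^\top]=\lim_t\mathbb E[F_tF_t^\top]=\Sigma$.

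Now apply $Q$ to each term of $g(X)=\nu+Y+(g(X)-g(\bar X))$.

- The first term gives $bt^\kappa\nu$.
- The second gives $QY(t)=F_t\circ\tau_t$, and $\|F_t\circ\tau_t-G_t\|_2=\|F_t-G\|_2\to0$.
- By Lemma 1, the third term has $L^2$ norm at most $Ce^{-\alpha s}\le C'/s$ at time $s$. By (2), its image has $L^2$ norm $O(t^{\kappa-1})$, which tends to zero. ∎

### 4.5 The observed information

We claim that
$$I_T:=\int_0^T\varphi_TS_t\,(\varphi_TS_t)^\top dt\to I\quad\text{in }L^1. \tag{5}$$
Since $I_T$ is a function of the path $X$, we may prove this on $\Omega$.

Let $T\ge1$. We have $\sqrt T\varphi_T=\Pi+T^{-\kappa}(\mathrm{Id}-\Pi)$ and $\Pi\nu=0$. Hence
$$\sqrt T\varphi_TS_t=A_t+e_t,\qquad A_t=\Pi G_t+b(t/T)^\kappa\nu,\qquad \|e_t\|_2\le T^{-\kappa}\|G\|_2+\|\varepsilon_t\|_2 .$$
The function $\|\varepsilon_t\|_2$ is locally bounded by (2), and it tends to zero by Lemma 3. So $T^{-1}\int_0^T\mathbb E|e_t|^2dt\to0$. Also $\|A_t\|_2\le C$ for $t\le T$. By the Cauchy–Schwarz inequality, $I_T$ differs by $o_{L^1}(1)$ from
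$$\frac1T\int_0^TA_tA_t^\top dt=\Pi\Big(\frac1T\int_0^TG_tG_t^\top dt\Big)\Pi+\frac{b^2}{2-2H}\nu\nu^\top+b\big(\Pi M_T\nu^\top+\nu M_T^\top\Pi\big),$$
where
$$M_T=\frac1T\int_0^T\Big(\frac tT\Big)^\kappa G_t\,dt=\int_0^1\kappa v^{\kappa-1}\Big(\frac1T\int_{vT}^TG_t\,dt\Big)dv .$$

By (T4), the average of $G_tG_t^\top$ tends to $\Sigma$ in $L^1$. For each $v$, the term $T^{-1}\int_{vT}^TG_t\,dt$ tends to zero in $L^1$, again by (T4), and its $L^1$ norm is at most $\|G\|_1$. So $M_T\to0$ in $L^1$ by dominated convergence. This proves (5).

By (T3), it follows that $\Delta_T\Rightarrow\mathcal N(0,I)$.

### 4.6 The remainder

Let $u$ lie in a fixed bounded set and put $\delta=\varphi_Tu$, so that $|\delta|\le CT^{-1/2}$. For large $T$, the segment from $\theta$ to $\theta+\delta$ lies in $\Theta$, and (A3) gives
$$|a(x,\theta+\delta)-a(x,\theta)-\delta^\top g(x)|\le CT^{-1}(1+|x|^p).$$
Put $R_t=\beta_t(\theta+\delta)-\beta_t(\theta)-\delta^\top S_t$. By Lemma 1 and (2), $\|R_t\|_2\le CT^{-1}t^\kappa$. Hence
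$$\mathbb E\int_0^TR_t^2\,dt\le CT^{-2H}. \tag{6}$$

By part (i),
$$r_T(u)=-\frac12u^\top(I_T-I)u+\int_0^TR_t\,dW^\theta_t-\int_0^T(\delta^\top S_t)R_t\,dt-\frac12\int_0^TR_t^2\,dt .$$
By (5), $\mathbb E\int_0^T(\delta^\top S_t)^2dt=\mathbb E[u^\top I_Tu]$ stays bounded. The Itô isometry, the Cauchy–Schwarz inequality and (6) now give
$$\mathbb E|r_T(u)|\le C\,\mathbb E|I_T-I|+CT^{-H}\to0 .$$
This completes the proof of the theorem. ∎

## 5. When the information is invertible

This section is not needed for the proof above.

The matrix $I$ can be singular. For example, take $a(x,\theta)=-\theta_1x+\theta_2$ with $\theta_1>0$ and $\theta_2\ne0$. Then $\nu=(-\theta_2/\theta_1,1)^\top$, so $m_0=0$ and $I$ has rank one. The degeneracy of this model is discussed in [3]. The general criterion is as follows.

**Proposition.** *The matrix $I$ is positive definite if and only if $m-m_0\le1$ and $g_1(\bar X_0),\dots,g_{m_0}(\bar X_0)$ are linearly independent in $L^2$.*

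*Proof.* The matrix $I$ is block diagonal, and its lower block has rank one when $m_0<m$. So it suffices to show that $v^\top\Sigma v>0$ if and only if $v^\top Y_0\ne0$ in $L^2$.

Put $y_t=v^\top Y_t$ and $c(t)=\mathbb E[y_ty_0]$. The function $c$ is even, bounded and continuous. For $\lambda>0$,
$$L(\lambda):=\int_0^\infty e^{-\lambda t}c(t)\,dt=\lambda\,\mathbb E\Big(\int_0^\infty e^{-\lambda t}y_t\,dt\Big)^2\ge0 ,$$
and $\lambda L(\lambda)\to c(0)$ as $\lambda\to\infty$.

Use the change of variables in (4), and then the identity $\Gamma(2H)t^{-2H}=\int_0^\infty\lambda^{2H-1}e^{-\lambda t}d\lambda$. Fubini's theorem applies by (4). For constants $C_1,C_2>0$ we obtain
$$v^\top\Sigma v=C_1\int_0^\infty t^{-2H}c(t)\,dt=C_2\int_0^\infty\lambda^{2H-1}L(\lambda)\,d\lambda .$$
This is positive if $c(0)>0$. If $c(0)=0$, then $c\equiv0$ and it vanishes. ∎

The obstruction $m-m_0\ge2$ can be removed by a non-diagonal rate matrix, as is done for affine drift in [3]. Suppose that $\nu\ne0$ and that $g_1(\bar X_0),\dots,g_m(\bar X_0)$ are linearly independent. Choose an orthogonal matrix $O$ whose last column is $\nu/|\nu|$.

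The drift $a(x,O\vartheta)$ satisfies (A1)–(A4). At $\vartheta=O^\top\theta$ its parameter gradient is $O^\top g$, whose stationary mean is $(0,\dots,0,|\nu|)^\top$. The theorem and the proposition therefore give LAN for the original model, with positive definite information and rate matrix
$$O\,\mathrm{diag}\big(T^{-1/2},\dots,T^{-1/2},T^{-(1-H)}\big).$$
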